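\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\us}{u^{\diamond}}
\newcommand{\ua}{u^{\alpha,\varepsilon}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\CI}{\operatorname{COR}_I}
\newcommand{\CIC}{\operatorname{COR}_{I^\complement}}

\title{Beyond optimality conditions: A short proof of exact recovery for Tikhonov regularization with an $\ell^1$ penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Lorenz, Schiffler and Trede on exact support recovery from noisy data is given a short, self-contained proof, with the original constants. Once the noise is moved from the discrepancy into the penalty, a single linear map onto the true support lowers the penalty without raising the discrepancy. This yields existence, uniqueness and the support inclusion for the Tikhonov minimizer in one step. No subdifferential, dual certificate or weak compactness is needed. The same argument proves the theorem of Tropp on which the original proof rests.
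\end{abstract}

\section{Introduction}

Let $K:\ell^2\to\mathcal H$ be a bounded linear operator from $\ell^2=\ell^2(\Z,\R)$ to a real Hilbert space. Its range need not be closed. Suppose that $Ku=g$ has a solution $\us$ with finite, nonempty support $I$, and that only $g^\varepsilon=g+\eta$ is observed. Following~\cite{DDD}, one approximates $\us$ by a minimizer $\ua$ of
\[
  T_\alpha(u)=\tfrac12\norm{Ku-g^\varepsilon}^2+\alpha\norm{u}_{\ell^1},
  \qquad \alpha>0,
\]
where $T_\alpha=\infty$ on $\ell^2\setminus\ell^1$. The recovery is called \emph{exact} if $\supp\ua=I$.

Lorenz, Schiffler and Trede~\cite[theorem~4.5]{LST} found a condition on $K$, $I$ and the noise-to-signal ratio under which an explicit interval of parameters $\alpha$ gives exact recovery. They obtain the central inclusion $\supp\ua\subset I$ from a theorem of Tropp~\cite{Relax}. Other routes to this inclusion are due to Fuchs~\cite{Fuchs}, Wainwright~\cite{Wainwright}, and van de Geer and B\"uhlmann~\cite{GB}. Each of them starts from a minimizer, of the full problem or of a restricted one, and analyzes its subgradient equations.

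Our proof starts from an arbitrary $u$ that is not supported in $I$ and writes down a better vector that is. The ingredients are known. The better vector is the one Tropp uses for noise-free basis pursuit in~\cite{Greed}. Projecting and then comparing objective values is the usual way to prove representer theorems~\cite{SHS}. Expanding the square and applying H\"older's inequality to the noise term is the standard first step towards oracle inequalities for the Lasso~\cite[chapter~6]{BG}. Our contribution is the observation that, combined in the right order, these prove the full noisy theorem directly. We have not found this argument in the literature.

Section~\ref{sec:functional} fixes the notation and rewrites $T_\alpha$. Section~\ref{sec:known} describes the earlier proofs and serves only for comparison. The theorem is proved in section~\ref{sec:main}. Section~\ref{sec:relations} treats two neighbouring recovery conditions, and section~\ref{sec:conclusion} concludes.

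\section{The Tikhonov functional with the noise in the penalty}\label{sec:functional}

Let $\{e_i\}_{i\in\Z}$ be the standard basis of $\ell^2$, let $V=\operatorname{span}\{e_i\mid i\in I\}$, and let $P_I$ be the orthogonal projection onto $V$. Throughout we assume that
\[
  K \text{ is injective on } V.
\]
This is weaker than the finite basis injectivity (FBI) property assumed in~\cite{LST}, which asks for the same on every finite index set. The Gram matrix $G=P_IK^*KP_I:V\to V$ is then invertible, and the pseudoinverse of $KP_I$ is $(KP_I)^\dagger=G^{-1}P_IK^*$. We put
\[
  R:=(KP_I)^\dagger K:\ell^2\to V .
\]
Thus $Ru$ holds the coefficients of the best approximation to $Ku$ from $KV$. With $Q$ the orthogonal projection of $\mathcal H$ onto $KV$, we have
\[
  KR=QK \qquad\text{and}\qquad Rv=v\quad\text{for } v\in V .
\]
The results of~\cite{LST} are expressed in the four numbers
\[
  \theta:=\sup_{i\notin I}\norm{Re_i}_{\ell^1},\quad
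  \beta:=\norm{G^{-1}}_{\ell^1,\ell^1},\quad
  \delta:=\sup_{i\in\Z}|\ip{\eta}{Ke_i}|,\quad
  m:=\min_{i\in I}|\us_i| .
\]
The inequality $\theta<1$ is Tropp's \emph{exact recovery condition} (ERC), and $\delta/m$ is the noise-to-signal ratio $r_{\eta/u}$ of~\cite{LST}.

Expanding the square gives, for $u\in\ell^1$,
\begin{equation}\label{eq:split}
  T_\alpha(u)=\tfrac12\norm{Ku-g}^2+p(u)+\text{const},
  \qquad
  p(u):=\alpha\norm{u}_{\ell^1}-\ip{\eta}{Ku}.
\end{equation}
Since $|\ip{\eta}{Ku}|\le\delta\norm{u}_{\ell^1}$, the new penalty satisfies, for every $v\in V$,
\begin{align}
  p(v+z)&\le p(v)+(\alpha+\delta)\norm{z}_{\ell^1}
  &&\text{if } z\in V,\label{eq:up}\\
  p(v+w)&\ge p(v)+(\alpha-\delta)\norm{w}_{\ell^1}
  &&\text{if } w\in\ell^1 \text{ vanishes on } I.\label{eq:low}
\end{align}
The first line uses the triangle inequality. The second uses that $v$ and $w$ have disjoint supports.

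\section{Known proofs from sparse recovery}\label{sec:known}

We know three ways to obtain $\supp\ua\subset I$ from the ERC.

\emph{Perturbation of the restricted minimizer.} Tropp~\cite[lemma~6 and theorem~8]{Relax} minimizes over $V$, characterizes the solution by a subgradient, and shows that perturbing it increases the functional. A gap in this argument is closed in~\cite{Corr}. The proof in~\cite{LST} quotes this result, estimates the projected noise which occurs in it, and returns to the subgradient equation for an error bound. For a direct proof it refers to the thesis~\cite{Trede}, which we have not consulted.

\emph{Dual certificates.} In the method of Fuchs~\cite{Fuchs} and Wainwright~\cite{Wainwright}, one solves the optimality system on $I$, extends the subgradient to the other indices, and checks strict dual feasibility there. A further argument excludes other minimizers. This method remains in use, see e.g.~\cite[lemma~19]{DBF}.

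\emph{Elimination in the optimality system.} The shortest earlier argument known to us is that of van de Geer and B\"uhlmann~\cite[lemmas~6.1 and~6.2]{GB}. These lemmas concern the finite-dimensional, noise-free case; a version with noise, with a condition of the type $(\alpha+\delta)\theta<\alpha-\delta$, is in~\cite[theorem~2.2]{Geer}. In the present setting the argument has the following steps. One shows by weak compactness and lower semicontinuity that a minimizer $u$ exists. One derives $K^*(g^\varepsilon-Ku)=\alpha s$ with $s\in\partial\norm{\cdot}_{\ell^1}(u)$. One splits this system into two blocks and eliminates $P_Iu$, which for $w=u-P_Iu$ gives the Schur complement identity
\[
  \norm{(\Id-Q)Kw}^2=\ip{\alpha s-K^*\eta}{Rw-w}.
\]
Finally, one estimates the right-hand side and finds it negative unless $w=0$.

The proof below keeps only the counterpart of this last estimate. The existence theorem, the optimality system and the elimination all drop out.

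\section{Beyond optimality conditions: exact recovery by projection}\label{sec:main}

The following three statements contain theorems~4.1, 4.3 and~4.5 of~\cite{LST}. Their proofs use nothing but section~\ref{sec:functional}.

\begin{theorem}[Support inclusion]\label{thm:support}
If $\theta<1$ and $\alpha>\frac{1+\theta}{1-\theta}\,\delta$, then $T_\alpha$ has exactly one minimizer $\ua$, and $\supp\ua\subset I$.
\end{theorem}

\begin{proof}
The condition on $\alpha$ says that $(\alpha+\delta)\theta<\alpha-\delta$. Let $u\in\ell^1\setminus V$ and write $u=v+w$ with $v=P_Iu$, so that $w\ne0$. Then $Ru=v+Rw$ and $\norm{Rw}_{\ell^1}\le\sum_{i\notin I}|w_i|\,\norm{Re_i}_{\ell^1}\le\theta\norm{w}_{\ell^1}$. By~\eqref{eq:up} and~\eqref{eq:low},
\[
  p(Ru)\le p(v)+(\alpha+\delta)\theta\norm{w}_{\ell^1}
  <p(v)+(\alpha-\delta)\norm{w}_{\ell^1}\le p(u).
\]
Since $g\in KV$, we also have
\[
  \norm{KRu-g}=\norm{Q(Ku-g)}\le\norm{Ku-g}.
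\]
Hence $T_\alpha(Ru)<T_\alpha(u)$ by~\eqref{eq:split}, and minimizing over $\ell^2$ is the same as minimizing over $V$. On this finite-dimensional space $T_\alpha$ is continuous, coercive and, by injectivity, strictly convex. It therefore has exactly one minimizer.
\end{proof}

To see that no index of $I$ is lost, we move the minimizer along a column of $G^{-1}$.

\begin{theorem}[Error estimate]\label{thm:error}
Under the assumptions of theorem~\ref{thm:support},
\[
  \norm{\ua-\us}_{\ell^\infty}\le(\alpha+\delta)\beta .
\]
\end{theorem}

\begin{proof}
Put $h=\ua-\us\in V$. For $j\in I$ let $d=G^{-1}e_j$. Then $\norm{d}_{\ell^1}\le\beta$ and $\ip{Kh}{Kd}=\ip{h}{Gd}=h_j$. By~\eqref{eq:split} and~\eqref{eq:up}, for all $t\in\R$,
\[
  0\le T_\alpha(\ua+td)-T_\alpha(\ua)
  \le t\,h_j+\tfrac12t^2\norm{Kd}^2+|t|(\alpha+\delta)\beta .
\]
Dividing by $|t|$ and letting $t\to0$ from either side gives $|h_j|\le(\alpha+\delta)\beta$.
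\end{proof}

\begin{theorem}[Exact recovery from noisy data]\label{thm:main}
Assume the $\varepsilon$ERC
\begin{equation}\label{eq:eERC}
  \theta<1-2\,\frac{\delta}{m}\,\beta .
\end{equation}
Then there are parameters $\alpha$ with
\begin{equation}\label{eq:rule}
  \frac{1+\theta}{1-\theta}\,\delta<\alpha<\frac{m}{\beta}-\delta .
\end{equation}
For each of them $T_\alpha$ has a unique minimizer $\ua$, its support is $I$, and its entries have the same signs as those of $\us$.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:eERC} gives $\theta<1$ and $\frac{1+\theta}{1-\theta}\delta+\delta=\frac{2\delta}{1-\theta}<\frac m\beta$, so the interval is not empty. For $\alpha$ in it, the unique minimizer vanishes outside $I$ by theorem~\ref{thm:support}. For $j\in I$, theorem~\ref{thm:error} gives $|\ua_j-\us_j|\le(\alpha+\delta)\beta<m\le|\us_j|$. Hence $\ua_j$ is nonzero and has the sign of $\us_j$.
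\end{proof}

This completes the proof of the main theorem. Two remarks record how little it uses.

\begin{remark}\label{rem:ab}
Suppose that~\eqref{eq:up} and~\eqref{eq:low} hold with constants $a\ge0$ and $b$ in place of $\alpha+\delta$ and $\alpha-\delta$. If $a\theta<b$, the proofs of theorems~\ref{thm:support} and~\ref{thm:error} apply word for word and give the error bound $a\beta$. Of $\us$ they use only that $\us\in V$ and $K\us=g$.
\end{remark}

\begin{remark}
Convexity of the penalty was needed only for uniqueness. Replace $\alpha\norm{u}_{\ell^1}$ by $\sum_i\varphi(u_i)$, where $\varphi$ is $L$-Lipschitz, $\varphi(0)=0$ and $\varphi(t)\ge l|t|$. Then~\eqref{eq:up} and~\eqref{eq:low} hold with $a=L+\delta$ and $b=l-\delta$. If $a\theta<b$, global minimizers exist, lie in $V$, and obey the error bound $a\beta$.

In this generality the conclusion cannot be drawn from stationarity alone. Take $K=\Id$, $\eta=0$ and $\varphi(t)=|t|+|\sin\pi t|$, so that $\theta=\delta=0$ and $b=1$. Because $\pi>2$, the function $\frac12t^2+\varphi(t)$ has a local minimum at $t=1$. Adding $e_i$ with $i\notin I$ to a global minimizer thus gives a local minimizer outside $V$. So the proof of theorem~\ref{thm:support} is not a rewording of the subgradient arguments of section~\ref{sec:known}.
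\end{remark}

\section{Relations to other recovery conditions}\label{sec:relations}

A different splitting of $g^\varepsilon$ into signal and noise gives Tropp's theorem in the form quoted in~\cite[theorem~3.1]{LST}. Put
\[
  \tilde u:=(KP_I)^\dagger g^\varepsilon,\qquad
  \tilde\eta:=g^\varepsilon-K\tilde u=(\Id-Q)\eta,\qquad
  \tilde\delta:=\sup_{i\notin I}|\ip{\tilde\eta}{Ke_i}| .
\]

\begin{proposition}[Tropp's parameter rule]
Let $\theta<1$. Then $\supp\ua=I$ whenever
\begin{equation}\label{eq:tropp}
  \frac{\tilde\delta}{1-\theta}<\alpha<\frac{\min_{i\in I}|\tilde u_i|}{\beta}.
\end{equation}
Moreover, this interval contains the interval~\eqref{eq:rule}.
\end{proposition}

\begin{proof}
Use $(\tilde u,K\tilde u,\tilde\eta)$ in place of $(\us,g,\eta)$ in~\eqref{eq:split}. Since $\tilde\eta\perp KV$, remark~\ref{rem:ab} applies with $a=\alpha$ and $b=\alpha-\tilde\delta$. The lower bound in~\eqref{eq:tropp} is $a\theta<b$. Hence $\ua\in V$ and $\norm{\ua-\tilde u}_{\ell^\infty}\le\alpha\beta<\min_{i\in I}|\tilde u_i|$, which proves the first claim.

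As observed in~\cite{LST}, the identity $\ip{\tilde\eta}{Ke_i}=\ip{\eta}{K(e_i-Re_i)}$ gives $\tilde\delta\le(1+\theta)\delta$. For $j\in I$ we have $|\tilde u_j-\us_j|=|\ip{\eta}{KG^{-1}e_j}|\le\delta\beta$, and so $|\tilde u_j|/\beta\ge m/\beta-\delta$. These two estimates prove the second claim.
\end{proof}

In particular, the $\varepsilon$ERC implies that Tropp's interval is not empty. This settles the comparison of the two conditions raised in~\cite[remark~4.6]{LST}.

The application to digital holography in~\cite{LST} uses a criterion in terms of the correlations
\[
  \CI:=\max_{i\in I}\sum_{j\in I\setminus\{i\}}|\ip{Ke_i}{Ke_j}|,\qquad
  \CIC:=\sup_{i\notin I}\sum_{j\in I}|\ip{Ke_i}{Ke_j}| .
\]
It is derived in~\cite[theorem~4.9]{LST} for $\norm{K}\le1$ by a Neumann series, following~\cite{DM,GN}. The familiar estimate for diagonally dominant matrices, cf.~\cite{Varah}, needs neither the series nor the bound on $\norm{K}$.

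\begin{proposition}[Neumann $\varepsilon$ERC $\Rightarrow$ $\varepsilon$ERC]
Let $\kappa:=\min_{i\in I}\norm{Ke_i}^2-\CI$ and assume $\CIC<\kappa-2\delta/m$. Then~\eqref{eq:eERC} holds, the interval
\[
  \frac{\kappa+\CIC}{\kappa-\CIC}\,\delta<\alpha<\kappa m-\delta
\]
is not empty, and $\supp\ua=I$ for every $\alpha$ in it.
\end{proposition}

\begin{proof}
We have $\kappa>\CIC\ge0$. For $v\in V$ the triangle inequality gives
\[
  \norm{Gv}_{\ell^1}\ge\sum_{j\in I}\Big(G_{jj}-\sum_{i\in I\setminus\{j\}}|G_{ij}|\Big)|v_j|\ge\kappa\norm{v}_{\ell^1}.
\]
Thus $\beta\le1/\kappa$ and $\theta\le\beta\sup_{i\notin I}\norm{P_IK^*Ke_i}_{\ell^1}\le\CIC/\kappa$. These bounds imply~\eqref{eq:eERC} and place the stated interval inside~\eqref{eq:rule}, so theorem~\ref{thm:main} applies. The interval is not empty because $2\kappa\delta/(\kappa-\CIC)<\kappa m$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

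The parameter rule of~\cite{LST} has a direct reading. With the noise counted as part of the penalty, a unit of $\ell^1$ mass costs at least $\alpha-\delta$ outside $I$ and at most $\alpha+\delta$ inside $I$. The map $R$ trades each unit outside for at most $\theta$ units inside, and it does not worsen the fit to the exact data. The lower bound on $\alpha$ says that this trade pays. The upper bound says that the remaining error, at most $(\alpha+\delta)\beta$, is too small to cancel an entry of $\us$.

\end{document}
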